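\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\D{\mathcal D}
\def\A{\mathcal A}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\#\ \textbf{#1}}

\title{A variational formula for the shape of accelerating invasions\\ in integro-differential equations with Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the region invaded by accelerating solutions of monostable integro-differential equations in $\R^N$. The arrival time at a distant point is asymptotic to the value of a time-independent convex problem, which depends only on the tail of the kernel and on the behaviour of the non-linearity at zero. The initial support is arbitrary. The kernel may be anisotropic, singular or irregular. The non-linearity may be of Fisher-KPP type or have a logarithmic or algebraic Allee effect. We solve the convex problem in two cases where $f(v)\sim rv|\ln v|^{-\alpha}$. For sub-exponential kernels of order $\beta$, the invasion shape is the $p$-convex hull of a level set of the kernel, with $p=\beta(\alpha+1)<1$. For algebraic kernels and localized data, we obtain the exact exponential rate, which differs from the rate of front-like data.
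\end{abstract}

\noindent{\small\textbf{\textit{Mathematics Subject Classification:}} 35B40, 35K57, 35R09, 35R11, 60G51, 92D25}

\tableofcontents

\section{Introduction}

We study the large-time behaviour of solutions of
\begin{equation}\label{eq}
\frac{\partial u}{\partial t}(t,x)=\D[u](t,x)+f(u(t,x)),\qquad (t,x)\in\R^+\times\R^N,
\end{equation}
where $f$ is monostable and
\[
\D[u](t,x):=\mathrm{P.V.}\int_{\R^N}\big(u(t,x-z)-u(t,x)\big)J(dz).
\]
In ecology, $u$ is the density of a population whose individuals make jumps $z$ at rate $J(dz)$. An Allee effect corresponds to $f'(0)=0$. The basic question is to locate the invaded region
\[
E_\lambda(t):=\{x\in\R^N:\ u(t,x)\ge\lambda\},\qquad \lambda\in(0,1).
\]

When propagation has finite speed, the answer is classical. Starting from localized data, $E_\lambda(t)/t$ converges to a convex set, given in terms of planar speeds by the Freidlin-G\"artner formula \cite{GF,W}. Unbounded initial supports are treated in \cite{HR} for local diffusion and in \cite{GLL} for exponentially bounded kernels.

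Heavy tails make the invasion accelerate. For $f'(0)>0$ this was proved by Garnier \cite{G} and by Cabr\'e and Roquejoffre \cite{CR}, and refined in \cite{BGHP,ST}. Finkelshtein, Kondratiev and Tkachov \cite{FKT} located the front in $\R^N$ for regular kernels that are comparable, on a logarithmic scale, to radial ones. For $f(v)\sim rv^{1+\alpha}$ and $J\asymp|z|^{-1-2s}$, acceleration occurs exactly when $2s<1+1/\alpha$ \cite{AC,GH,CGZ}. Its rate was found, up to constants, by Bouin, Coville and Legendre \cite{BCL} on the line, and by Zhang and Zlato\v s \cite{ZZ} for the fractional Laplacian in any dimension.

Bouin, Coville and Zhang \cite{BCZ} considered the logarithmic Allee effect
\begin{equation}\label{log}
f(v)\sim \frac{rv}{|\ln v|^{\alpha}}\quad\text{as }v\to0^+,
\end{equation}
on the line and with front-like data. For $J\asymp e^{-|z|^\beta}$, they showed that acceleration occurs exactly when $\beta(\alpha+1)<1$, with a front position of order $t^{1/(\beta(\alpha+1))}$. For $J\asymp|z|^{-1-2s}$, they showed that the logarithm of this position is equivalent to $\frac1{2s}[r(\alpha+1)t]^{1/(\alpha+1)}$.

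In each of these results on acceleration, the proof is tailored to a particular family of kernels and non-linearities. The aim of the present paper is to give a single law behind them, playing the role of the Freidlin-G\"artner formula when there is no planar speed. We make the following assumptions. Throughout, $B_R(x)$ is the closed ball of centre $x$ and radius $R$, and $B_R=B_R(0)$.

\begin{hypothesis}\label{hJ}
The measure $J\ge0$ on $\R^N\setminus\{0\}$ satisfies $\int\min(1,|z|^2)J(dz)<\infty$ and is not concentrated on a hyperplane through the origin. Either $J$ is symmetric, or it has a finite second moment. In the latter case we set
$\D[u](x):=\int\big(u(x-z)-u(x)+z\cdot\nabla u(x)\big)J(dz)$.
\end{hypothesis}

For an asymmetric convolution operator, the last formula amounts to working in the frame that moves with the mean jump.

\begin{hypothesis}\label{hf}
The function $f$ is Lipschitz on $[0,1]$, positive on $(0,1)$, and $f(0)=f(1)=0$. Moreover $f(v)\sim F(v)$ as $v\to0^+$, where $F$ is convex and Lipschitz on $[0,\infty)$, $F(0)=0$, and $0<F(2v)\le KF(v)$ for some $K$ and all $v>0$.
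\end{hypothesis}

This covers $f(v)\sim rv$, the case \eqref{log}, and $f(v)\sim rv^{1+\alpha}$. No Fisher-KPP inequality is required.

\begin{hypothesis}\label{hm}
One of the following conditions holds.
\begin{itemize}
\item[(a)] $\int_{|z|>1}|z|\,J(dz)<\infty$.
\item[(b)] $\ln f(v)\sim\ln v$ as $v\to0^+$, and $\int_{|z|>1}|z|^\gamma J(dz)<\infty$ for some $\gamma>0$.
\item[(c)] For some $s>0$ we have $J(\{|z|>R\})=O(R^{-2s})$, and there is a basis $(z_i)$ of $\R^N$ such that $\liminf_{R\to\infty}R^{2s}J(B_{\delta R}(Rz_i))>0$ for all $i$ and all $\delta>0$.
\end{itemize}
\end{hypothesis}

Conditions (a) and (b) impose no regularity on the tail. Condition (c) holds for every non-degenerate symmetric stable operator.

\begin{hypothesis}\label{hu}
The initial datum $u_0:\R^N\to[0,1]$ is Borel. There are a non-empty set $U$ and $R_0>0$ such that $u_0=0$ outside $U+B_{R_0}$, and $u(t,\cdot)\to1$ uniformly on $U+B_R$ for every $R>0$.
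\end{hypothesis}

By Lemma \ref{ball} below, the convergence holds if $u_0\ge\lambda$ on $U+B_{R_\lambda}$, for some $\lambda\in(0,1)$ and a suitable $R_\lambda$. Compactly supported data that invade correspond to $U=\{0\}$. The data of \cite{BCZ} correspond to $U=(-\infty,0]$.

To state the law, think of a Borel function $V:\R^N\to\R$ as a schedule, according to which the point $y$ is filled at time $V(y)$. At $h$ units of time before it is due, the point $x$ receives immigrants from filled points at the rate
\[
G_V(x,h):=J\big(\{z:\ V(x)-V(x-z)>h\}\big).
\]
We ask that local growth, fed by this immigration, does not fill $x$ ahead of schedule.

\begin{definition}
Let $a,h_0>0$. We write $V\in\A(a,h_0)$ if, for every $x\in\R^N$, there is a measurable function $\psi:[h_0,\infty)\to[0,1]$ such that
\begin{equation}\label{adm}
\psi(h)\ge a\int_h^\infty\Big(F(\psi(k))+G_V(x,k)\Big)dk\qquad\text{for all }h\ge h_0.
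\end{equation}
A function is \emph{admissible} if it is $1$-Lipschitz and belongs to $\A(1,1)$. We set
\begin{equation}\label{TU}
T_U(x):=\sup\{V(x):\ V\text{ admissible},\ V\le0\text{ on }U\},\qquad T:=T_{\{0\}}.
\end{equation}
\end{definition}

The admissible functions form a convex, translation-invariant set, and $T$ is subadditive. Our main result identifies $T_U$ with the arrival time of the population.

\begin{theorem}[Invasion law]\label{main}
Assume Hypotheses \ref{hJ}--\ref{hu} and let $\lambda\in(0,1)$.
\begin{itemize}
\item[(i)] There is $C>0$ such that $\{T_U\le t/C\}\subset E_\lambda(t)\subset\{T_U\le Ct\}$ for all large $t$.
\item[(ii)] Suppose that $T(x)=o(|x|)$ as $|x|\to\infty$. Then, for every $\eps\in(0,1)$ and all large $t$,
\[
\{T_U\le(1-\eps)t\}\ \subset\ E_\lambda(t)\ \subset\ \{T_U\le(1+\eps)t\}.
\]
\end{itemize}
\end{theorem}

By (i), the assumption of (ii) holds if and only if localized invasions accelerate in every direction. Thus (ii) describes all such invasions to leading order. One consequence is a comparison between different kernels, which the maximum principle does not provide.

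\begin{corollary}\label{cor}
Let two problems $(J_i,f_i,u_{0,i})$, $i=1,2$, satisfy Hypotheses \ref{hJ}--\ref{hu} with the same $U$. Assume that $J_1\le J_2$ outside a ball, that $\limsup_{v\to0}f_1(v)/f_2(v)\le1$, and that $T^1(x)=o(|x|)$. Then $E^1_\lambda((1-\eps)t)\subset E^2_\lambda(t)$ for all $\lambda,\eps\in(0,1)$ and all large $t$.
\end{corollary}

We next compute $T_U$ for the non-linearity \eqref{log}, with $\alpha\ge0$. Put
\[
q:=\alpha+1,\qquad \kappa:=r(\alpha+1).
\]
Let $I:\R^N\to[0,\infty]$ be lower semicontinuous, vanish only at $0$, and satisfy $I(Rz)=R^\beta I(z)$ for $R>0$, where $\beta>0$. Suppose that $\{I<\infty\}$ lies in no half-space $\{z\cdot e\le0\}$, $e\ne0$. We say that $J$ has a \emph{sub-exponential tail with rate $I$} if, for every Borel set $A$ bounded away from $0$,
\begin{equation}\label{ldp}
-\inf_{A^\circ}I\le\liminf_{R\to\infty}\frac{\ln J(RA)}{R^\beta}\le\limsup_{R\to\infty}\frac{\ln J(RA)}{R^\beta}\le-\inf_{\overline A}I.
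\end{equation}
The model case is a density $e^{-(1+o(1))I(z)}$ with $I$ finite and continuous. The $p$-convex hull of a set $A$ consists of the finite sums $\sum t_iz_i$ with $z_i\in A$, $t_i\ge0$ and $\sum t_i^p\le1$.

\begin{theorem}[Algebraic propagation]\label{shape}
Assume Hypotheses \ref{hJ}, \ref{hf} and \ref{hu}, together with \eqref{log} and \eqref{ldp}. Suppose that $p:=\beta(\alpha+1)<1$, and let $\mathcal K$ be the closed $p$-convex hull of $\{I\le1\}$. Then, for all $\lambda,\eps\in(0,1)$ and all large $t$,
\[
U+(1-\eps)(\kappa t)^{1/p}\mathcal K\ \subset\ E_\lambda(t)\ \subset\ U+(1+\eps)(\kappa t)^{1/p}\mathcal K.
\]
\end{theorem}

The shape need not be convex, and it need not be a level set of the kernel. For $J=\prod_ie^{-|z_i|^\beta}dz$, the level sets of the kernel are $\ell^\beta$ balls, while $\mathcal K$ is the unit ball of $\ell^p$. The acceleration threshold $\beta(\alpha+1)=1$ of \cite{BCZ} is precisely the value at which the hull becomes the usual convex hull. For asymmetric convolution kernels the conclusion also holds in the original frame, since $t=o(t^{1/p})$. Acceleration with asymmetric kernels in $\R^N$ was left open in \cite{GLL}.

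\begin{theorem}[Exponential propagation]\label{expo}
Assume Hypotheses \ref{hJ} and \ref{hf}, Hypothesis \ref{hu} with $U=\{0\}$, and \eqref{log}. Suppose that $J(B_{r_0}(z))=|z|^{-N-2s+o(1)}$ as $|z|\to\infty$, for some $r_0,s>0$. Set
\[
\Gamma:=\Big((N+2s)^{\frac{\alpha+1}{\alpha}}-N^{\frac{\alpha+1}{\alpha}}\Big)^{\frac{\alpha}{\alpha+1}}\quad\text{if }\alpha>0,\qquad \Gamma:=N+2s\quad\text{if }\alpha=0.
\]
Then, for all $\lambda,\eps\in(0,1)$ and all large $t$,
\[
B_{X_-(t)}\subset E_\lambda(t)\subset B_{X_+(t)},\qquad \ln X_\pm(t):=\frac{1\pm\eps}{\Gamma}\,[r(\alpha+1)t]^{\frac1{\alpha+1}}.
\]
\end{theorem}

As $\alpha$ increases from $0$ to $\infty$, $\Gamma$ decreases from the Fisher-KPP value $N+2s$ of \cite{CR} to the front-like value $2s$ of \cite{BCZ}. Since $\Gamma>2s$, a half-line invades faster than the union of what its points would invade separately. So the Huygens principle contained in Theorem \ref{shape} fails for algebraic tails.

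The results have three limitations. If the speed is finite in some direction, we only obtain part (i) of Theorem \ref{main}. We make no claim when Hypothesis \ref{hm} fails. Finally, Theorem \ref{expo} determines the logarithm of the radius, and not the radius itself.

We now describe the proofs and their sources. For the upper bound, we turn any admissible function into a super-solution. As in \cite{AC,BCZ}, it is built from an ordinary differential equation, but here that equation is forced by the saturated region. Jumps from the unsaturated region are controlled by a convolution estimate of the kind used for subexponential distributions \cite{FKZ}. For the lower bound, we show that the true arrival time itself almost satisfies \eqref{adm}. This combines Jensen's inequality, as in Fujita's blow-up argument \cite{F}, with a stopped jump process. Convexity connects the two bounds, because it allows us to mollify a schedule without loss.

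Formula \eqref{TU} is inspired by intrinsic metrics \cite{D}, and \eqref{adm} by the integral Riccati inequality of oscillation theory \cite{H}. Dispersal from saturated regions only is the basis of a model of Berestycki and Mellet \cite{BM}, who study its finite-speed regime. An optimization over several large jumps, like the one behind Theorem \ref{shape}, appears for sums of random vectors in the work of Gantert, Prochno and Tuchel \cite{GPT}. The recursion behind Theorem \ref{expo} is related to that of Hallatschek and Fisher \cite{HF} for stochastic invasions.

Section \ref{s2} proves Theorem \ref{main} and Corollary \ref{cor}. Sections \ref{s3} and \ref{s4} prove Theorems \ref{shape} and \ref{expo}. Technical proofs are gathered in Appendix \ref{app}.

\section{The invasion law: proof of Theorem \ref{main}}\label{s2}

\subsection{Preliminary results}

Let $Z$ be the symmetric, or centred, L\'evy process with L\'evy measure $J$. The semigroup of $\D$ is $P_tv(x)=\E\,v(x-Z_t)$. Solutions are understood in the mild sense,
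\[
u(t)=P_tu_0+\int_0^tP_{t-k}f(u(k))\,dk,
\]
and we write $u(t)=Q_t[u_0]$. The flow $Q_t$ preserves order, commutes with translations, and satisfies $Q_t\ge P_t$. Let $L$ be a Lipschitz constant for $f$ and $F$. Let $\Phi:\R\to(0,\infty)$ be the decreasing bijection defined by
\[
\Phi'=-F(\Phi),\qquad\Phi(0)=1.
\]

For $\omega\ge0$, put $\omega^*(R):=\sup_{B_R}\omega$. An even, locally bounded Borel function $\omega$ is called a \emph{modulus} of $V$ if $|V(x)-V(x-z)|\le\omega(z)$ for all $x,z$. Fix a smooth, even, positive definite probability density $\rho$ supported in $B_1$, and put $\rho_R:=R^{-N}\rho(\cdot/R)$. If $V$ has modulus $\omega$, so does $V*\rho_R$, and
\begin{equation}\label{moll}
|V*\rho_R-V|\le\omega^*(R),\qquad|\nabla(V*\rho_R)|\le C\,\omega^*(R)/R.
\end{equation}

\subsubsection{Arrival times}

The following lemma is proved in Appendix \ref{app1}.

\begin{lemma}\label{ball}
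Let $\lambda,\lambda'\in(0,1)$.
\begin{itemize}
\item[(i)] There are $t_1,A>0$ such that $Q_{t_1}[\lambda\one_{B_A}](0)\ge\lambda'$.
\item[(ii)] There are $R_\lambda,t_\lambda>0$ such that $Q_t[\lambda\one_{B_{R_\lambda}}]\ge\lambda$ on $B_{R_\lambda+\lfloor t/t_\lambda\rfloor}$ for all $t\ge t_\lambda$.
\end{itemize}
\end{lemma}

Let $\zeta(x):=\frac12\min\{1,(R_{1/2}+1-|x|)_+\}$, and define the \emph{passage time}
\[
\sigma(z):=\min\big\{t_0\ge0:\ Q_t[\zeta]\ge\zeta(\cdot-z)\text{ and }Q_t[\zeta]\ge\zeta(\cdot+z)\text{ for all }t\ge t_0\big\}.
\]
It is even and lower semicontinuous. It is subadditive by comparison, and $\sigma(z)\le C(1+|z|)$ by Lemma \ref{ball}. We also set
\[
\zeta_U:=\sup_{y\in U}\zeta(\cdot-y),\qquad w(t):=Q_t[\zeta_U],\qquad \Theta(x):=\min\{t\ge0:\ w(t,x)\ge\tfrac12\}.
\]
The function $w$ is continuous, so the \emph{arrival time} $\Theta$ is lower semicontinuous.

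\begin{lemma}\label{arr}
The function $\Theta$ vanishes on $U$ and has modulus $\sigma$. For each $\lambda\in(0,1)$ there is $C_\lambda$ such that
\[
w(t,x)\ge\lambda\quad\text{if }t\ge\Theta(x)+C_\lambda,\qquad w(t,x)<\lambda\quad\text{if }0\le t\le\Theta(x)-C_\lambda.
\]
If $U=\{0\}$, then $\Theta(z)\le\sigma(z)\le\max\{\Theta(z),\Theta(-z)\}+C$.
\end{lemma}

\begin{proof}
For $k\ge\sigma(z)$ we have $w(k)\ge\zeta_U(\cdot\pm z)$. By comparison,
\begin{equation}\label{shiftw}
w(t+k,x\pm z)\ge w(t,x)\qquad\text{for all }t\ge0,\ k\ge\sigma(z).
\end{equation}
Since $\zeta_U=\frac12$ on $U$, this proves the first sentence. If $w(t,x)\ge\lambda$, then $w\ge\lambda$ on $B_A(x)$ at all times after $t+\sigma^*(A)$. By Lemma \ref{ball}(i), $w(\cdot,x)\ge\lambda'$ at all times after $t+\sigma^*(A)+t_1$. Taking one of $\lambda,\lambda'$ equal to $\frac12$ gives the two displayed assertions. Finally, \eqref{shiftw} gives $w(t)\ge\zeta(\cdot-z)$ for $t\ge\Theta(z)+\sigma^*(R_{1/2}+1)$, whence the last claim.
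\end{proof}

Hypothesis \ref{hm} is used only through the next lemma, proved in Appendix \ref{app2}.

\begin{lemma}\label{integ}
We have $\int_{|z|>1}\sigma(z)\,J(dz)<\infty$.
\end{lemma}

\subsubsection{Admissible functions}

The class $\A(a,h_0)$ grows when $a$ decreases or $h_0$ increases.

\begin{lemma}\label{class}
Let $V\in\A(a,h_0)$ be locally bounded.
\begin{itemize}
\item[(i)] Inequality \eqref{adm} has a smallest solution $\psi(x,h)$. It is jointly measurable and $\psi(x,h)\le\Phi(a(h-h_0))$.
\item[(ii)] For $c>0$, $cV\in\A(a/c,ch_0)$. If $g$ is non-decreasing and $1$-Lipschitz, then $g(V)\in\A(a,h_0)$.
\item[(iii)] For $R>0$, $V*\rho_R\in\A(a,h_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Iterate the right-hand side of \eqref{adm}, starting from $0$. The iterates increase to the smallest solution, for which equality holds. Thus $\partial_h\psi\le-aF(\psi)$ and $\psi(x,h_0)\le1$, which gives (i). For (ii), use $\psi(x,h/c)$ in the first case, and $G_{g(V)}\le G_V$ for $h>0$ in the second. For (iii), note that
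\[
\int_h^\infty G_V(x,k)\,dk=\int\big(V(x)-V(x-z)-h\big)_+J(dz)
\]
is convex in $V$. As $F$ is convex too, Jensen's inequality shows that $\psi(\cdot,h)*\rho_R$ satisfies \eqref{adm} for $V*\rho_R$.
\end{proof}

\begin{lemma}\label{compare}
Let $V\in\A(a,h_0)$ have modulus $\omega$, with $V\le0$ on $U$. Then $cV\le T_U+C$ for some $c,C>0$. If $\omega(z)=o(|z|)$, any $c\in(0,a)$ is allowed. The constants depend on $V$ only through $a$, $h_0$ and $\omega$.
\end{lemma}

\begin{proof}
By \eqref{moll}, it suffices to make $\tilde V:=cV*\rho_R$ admissible. For the first claim, take $R=1$ and $c$ small, and use Lemma \ref{class}.

For the second, fix $c<a$. Then $\tilde V\in\A(a/c,ch_0)$ with $a/c>1$, and its Lipschitz constant $\delta$ tends to $0$ as $R\to\infty$. By Lemma \ref{class}(i), there is $h_1\ge\max\{1,ch_0\}$, independent of $R$ and $x$, with $\psi(x,h_1)\le\Phi(h_1)$. Redefine $\psi$ on $[1,h_1]$ by solving $-\psi'=F(\psi)+G_{\tilde V}$ from $h_1$. On this interval $G_{\tilde V}\le J(\{|z|>1/\delta\})$, so Gronwall's lemma gives
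\[
\psi\le\Phi(1)+h_1e^{Lh_1}J(\{|z|>1/\delta\}).
\]
This is at most $1$ for large $R$. Hence $\tilde V\in\A(1,1)$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{upper}
Let $a>1$, $h_0>0$, and let $\omega$ satisfy $\int_{|z|>1}\omega\,dJ<\infty$. There is $\delta>0$ with the following property. Let $V\ge0$ be a $\delta$-Lipschitz element of $\A(a,h_0)$ with modulus $\omega$, and let $u_0:\R^N\to[0,1]$ vanish on $\{V>1\}$. Then, for every $\lambda\in(0,1)$,
\[
u(t,x)\ge\lambda\quad\Longrightarrow\quad V(x)\le t+C_*,
\]
where $C_*\ge0$ depends only on $a$, $\lambda$, $f$ and $F$.
\end{proposition}

The proof occupies this subsection. It will matter that $C_*$ does not depend on $\omega$.

\subsubsection{Definition of the super-solution and preliminary computations}

Write $a=c^4$. Choose $\lambda_0\in(0,\frac12)$ with $f\le cF$ on $[0,2\lambda_0]$. Put $\tilde F(v):=c^2F(v)+\Lambda(v-\lambda_0)_+$, with $\Lambda$ so large that $f\le\tilde F/c$ on $[0,1]$. This function is again convex, Lipschitz and doubling. By Lemma \ref{class}(i), $\psi(x,h)\le\lambda_0$ for large $h$, uniformly in $x$ and $V$, and then $aF(\psi)=c^2\tilde F(\psi)$. We replace $F$ by $\tilde F$, redefine $\Phi,K,L,\psi$ accordingly, and increase $h_0$. We may thus assume in this proof that
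\[
f\le F/c\quad\text{on }[0,1],\qquad V\in\A(c^2,h_0).
\]

Let $\varphi:=-\Phi'=F(\Phi)$. Since $(\ln\varphi)'=-F'(\Phi)$ almost everywhere and $F$ is convex,
\begin{equation}\label{phi}
\varphi\text{ is decreasing and log-convex},\qquad\varphi(\theta-k)\le e^{Lk}\varphi(\theta)\quad\text{for }k\ge0.
\end{equation}
Define $\ell(\theta)>0$ by $\Phi(\theta-\ell(\theta))=2\Phi(\theta)$. The doubling property gives
\begin{equation}\label{ell}
\varphi\le K\varphi(\theta)\ \text{ on }[\theta-\ell(\theta),\theta],\qquad\text{hence}\qquad\Phi(\theta)\le K\ell(\theta)\varphi(\theta).
\end{equation}

Let $h$ be large and $\xi:=c^2(h-h_0)$. Then $\Phi(\xi)\le\frac12$, so $\ell(\xi)\le\xi$. As $G_V$ is non-increasing in $h$, \eqref{adm} and Lemma \ref{class}(i) yield
\[
\ell(\xi)\,G_V(x,h)\le\psi\big(x,h-\ell(\xi)/c^2\big)\le\Phi(\xi-\ell(\xi))=2\Phi(\xi)\le2K\ell(\xi)\varphi(\xi).
\]
Consequently there is $h_1\ge h_0$, independent of $x$ and $V$, such that
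\begin{equation}\label{tail}
\psi(x,h)\le\Phi(ch),\qquad G_V(x,h)\le2K\varphi(ch)\qquad\text{for }h\ge h_1.
\end{equation}

We shall choose, in this order, a large $b>0$, a large $R_1>1$ and a small $\delta$. Constants denoted by $C$ are independent of these three and of $V$. Let $J_1$ be the restriction of $J$ to $\{|z|>R_1\}$, and let $\eta$ be its total mass. For $h\in\R$, define $G(x,h)$ like $G_V(x,h)$, with $J_1$ in place of $J$. Write
\[
\theta:=V(x)-t,\qquad S(t,x):=G(x,\theta-b)=J_1\big(\{z:V(x-z)<t+b\}\big).
\]
Since $V\ge0$, $S$ vanishes for $t\le-b$. For each $x$, let $W(\cdot,x)$ solve
\[
\partial_tW=F(W)+c^2S,\qquad W=0\quad\text{for }t\le-b.
\]
Time derivatives are taken from the left. They exist everywhere, as $S$ is left-continuous in $t$.

\begin{lemma}\label{Wb}
If $R_1$ is large enough, depending on $b$, then $G(x,h)\le2K\varphi(ch)$ and $S\le2K\varphi(\theta)$ everywhere, and $W\le\Phi(\theta)$ for $\theta\ge0$.
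\end{lemma}

\begin{proof}
Choose $\theta_1\ge h_1+b$ with $c(\theta_1-b)\ge\theta_1+1$. For $\theta\ge\theta_1$, \eqref{tail} gives $S\le2K\varphi(\theta)$. In the same range, comparing the integral equation for $W$ with \eqref{adm} by Gronwall's lemma gives
\[
W\le\psi(x,\theta-b)\le\Phi(\theta+1).
\]
For $h\le h_1$ and for $\theta\le\theta_1$, we use $G\le\eta$ and $S\le\eta$. The first two claims follow once $\eta\le\min\{\varphi(ch_1),\varphi(\theta_1)\}$. For $0\le\theta\le\theta_1$, Gronwall's lemma gives $W\le\Phi(\theta+1)+c^2\eta\theta_1e^{L\theta_1}$, which is at most $\Phi(\theta)$ for small $\eta$.
\end{proof}

Now define
\[
Y:=\frac1cW+\Big(1-\frac1c\Big)\Phi(\theta),\qquad m:=\min\{Y,c\},\qquad\overline m(t,\cdot):=m(t,\cdot)*\rho.
\]
Convexity gives $\partial_tY\ge F(Y)+cS$, and doubling gives $F(Y)\ge\varphi(\theta)/C$. So there is $\nu>0$, depending only on $c$ and $K$, with
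\begin{equation}\label{slack}
\partial_tY-\frac1cF(Y)\ge cS+\nu\varphi(\theta).
\end{equation}
Define $\theta_0>0$ by $(1-1/c)\Phi(-\theta_0)=c$. By Lemma \ref{Wb},
\begin{equation}\label{mb}
m=c\ \text{ for }\theta\le-\theta_0,\qquad m\le\Phi(\theta)\ \text{ for }\theta\ge0,\qquad0\le\partial_tm\le C\varphi(\theta).
\end{equation}
For the last bound when $\theta<0$, note that $W\le c^2$ wherever $Y\le c$.

Finally, suppose that $k\ge\sup_y|V(y)-V(y-z)|$. Then
\begin{equation}\label{shiftm}
m(t-k,x)\le m(t,x-z)\le m(t+k,x).
\end{equation}
Indeed, these inequalities hold for $S$ and for $\Phi(V(x)-t)$ by definition, and they pass to $W$ by comparison of ordinary differential equations. We may take $k=\omega(z)$ or $k=\delta|z|$.

\subsubsection{Estimation of the long jumps}

\begin{lemma}\label{long}
If $b$ and then $R_1$ are large enough, then for all $(t,x)$,
\[
\D_1[m](t,x):=\int\big(m(t,x-z)-m(t,x)\big)J_1(dz)\le cS(t,x)+\frac\nu2\varphi(\theta).
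\]
\end{lemma}

\begin{proof}
Put $h:=V(x)-V(x-z)$. Since $0\le m\le c$, the jumps with $h>\theta-b$ contribute at most $cS$. For the others we claim that
\begin{equation}\label{incr}
m(t,x-z)-m(t,x)\le C\omega(z)\varphi(\theta)+\int_0^{h_+}\varphi(\theta-k)\,dk.
\end{equation}
If $\omega(z)\le\ell(\theta)$, the left-hand side is at most $C\omega(z)\varphi(\theta)$, by \eqref{shiftm}, \eqref{mb} and \eqref{ell}. If $\omega(z)>\ell(\theta)$, we use $\theta-h\ge b$ to write
\[
m(t,x-z)\le\Phi(\theta-h)\le\Phi(\theta)+\int_0^{h_+}\varphi(\theta-k)\,dk,
\]
and $\Phi(\theta)\le K\omega(z)\varphi(\theta)$ by \eqref{ell}. This proves \eqref{incr}. Integrating it, we obtain
\[
\D_1[m]\le cS+C\varphi(\theta)\int\omega\,dJ_1+\int_0^{(\theta-b)_+}\varphi(\theta-k)G(x,k)\,dk.
\]
We split the last integral into three zones.

\step{Zone 1: $k\le b$.} By \eqref{phi}, the contribution is at most $be^{Lb}\eta\,\varphi(\theta)$.

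\step{Zone 2: $b<k\le\theta/c$.} The numbers $\theta-k$ and $ck$ lie in the interval $[(c-1)k,\theta]$, and have the same sum as its endpoints. By log-convexity,
\[
\varphi(\theta-k)\varphi(ck)\le\varphi(\theta)\varphi((c-1)k).
\]
By Lemma \ref{Wb}, the contribution is at most $\frac{2K}{c-1}\Phi((c-1)b)\,\varphi(\theta)$.

\step{Zone 3: $\theta/c<k\le\theta-b$.} Here $G(x,k)\le2K\varphi(\theta)$, so the contribution is at most $2K\Phi(b)\,\varphi(\theta)$.

\smallskip
Choose $b$ so that Zones 2 and 3 together contribute at most $\frac\nu4\varphi(\theta)$. Then choose $R_1$ so that Lemma \ref{Wb} applies and $be^{Lb}\eta+C\int\omega\,dJ_1\le\nu/4$.
\end{proof}

\subsubsection{The function \texorpdfstring{$\overline m$}{m} is a super-solution}

\begin{proof}[End of the proof of Proposition \ref{upper}]
The operator $\D_0:=\D-\D_1$ satisfies
\[
|\D_0[v](x)|\le C_{R_1}\sup_{B_{R_1}(x)}\big(|\nabla v|+|\nabla^2v|\big).
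\]
Assume $\delta(R_1+1)\le1$. By \eqref{shiftm}, \eqref{mb} and \eqref{phi}, the oscillation of $m(t,\cdot)$ on $B_{R_1+1}(x)$ is at most $C\delta(R_1+1)\varphi(\theta)$. Derivatives of $\rho$ have zero mean, so
\[
|\D_0[\overline m]|\le C_{R_1}\delta\,\varphi(\theta).
\]
Also, by \eqref{mb}, $m$ is $C$-Lipschitz in $t$, and hence $C\delta$-Lipschitz in $x$.

Extend $f$ by $f(v):=-\Lambda'(v-1)$ for $v>1$, with $\Lambda'>0$. This does not affect $u$, and $f\le F/c$ on $[0,\infty)$. Suppose first that $\overline m(t,x)\le(1+c)/2$. For small $\delta$ we then have $m=Y<c$ on $B_1(x)$. Jensen's inequality, \eqref{slack} and Lemma \ref{long} give
\[
\partial_t\overline m-\D[\overline m]-f(\overline m)\ge\rho*\Big(\partial_tY-\frac1cF(Y)-\D_1[m]\Big)-C_{R_1}\delta\varphi(\theta)\ge\Big(\frac\nu2e^{-L}-C_{R_1}\delta\Big)\varphi(\theta).
\]
This is non-negative for small $\delta$. Where $\overline m>(1+c)/2$, the left-hand side is non-negative for large $\Lambda'$, because $\partial_t\overline m\ge0$ and $\D[\overline m]$ is bounded.

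Thus $\overline m$ is a bounded super-solution, Lipschitz in $t$ and with bounded derivatives in $x$. At time $t_0:=\theta_0+2$, it equals $c$ on $\{V\le1\}$, so it lies above $u_0$. By comparison and \eqref{mb},
\[
u(t,x)\le\overline m(t+t_0,x)\le\Phi\big(V(x)-t-t_0-1\big)\qquad\text{whenever }V(x)\ge t+t_0+1.
\]
The proposition follows, with $C_*:=t_0+1+\Phi^{-1}(\lambda)$.
\end{proof}

\subsection{The lower bound}

From now on, $F$ is again the function of Hypothesis \ref{hf}.

\subsubsection{A law of large numbers}

\begin{lemma}\label{lln}
For every $\eps>0$ there is $C_2>0$ such that the event
\[
\Omega:=\{\sigma(Z_k)\le\eps k+C_2\ \text{ for all }k\ge0\}
\]
has probability at least $1-\eps$.
\end{lemma}

\begin{proof}
Write $Z=Z^0+Z^1$, where $Z^1$ is the sum of the jumps larger than $R$. By subadditivity, $\sigma(Z_k)$ is at most $C(1+|Z^0_k|)$ plus the sum of $\sigma$ over the jumps of $Z^1$ up to time $k$. The strong law of large numbers gives
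\[
\limsup_{k\to\infty}\frac{\sigma(Z_k)}k\le C|\E Z^0_1|+\int_{|z|>R}\sigma\,dJ\qquad\text{almost surely}.
\]
The right-hand side tends to $0$ as $R\to\infty$, by Hypothesis \ref{hJ} and Lemma \ref{integ}. Paths are locally bounded, so $\sup_k(\sigma(Z_k)-\eps k)$ is almost surely finite.
\end{proof}

\subsubsection{The arrival time is almost admissible}

We use the compensation formula \cite[Chapter O]{B}: for every non-negative predictable $H$,
\[
\E\sum_{k:\,Z_k\ne Z_{k-}}H(k,Z_k-Z_{k-})=\E\iint H(k,z)\,J(dz)\,dk.
\]

\begin{proposition}\label{lower}
For every $a\in(0,1)$ there is $h_0$ such that $\Theta\in\A(a,h_0)$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,\frac12)$, and choose $\lambda_0\in(0,\frac12)$ with $f\ge(1-\eps)F$ on $[0,\lambda_0]$. Let $C_1$ be the larger of the constants of Lemma \ref{arr} for the levels $\lambda_0$ and $1-\eps$. Take $C_2$ and $\Omega$ from Lemma \ref{lln}, and put $h_0:=2C_1+2C_2$.

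Fix $x$ and let $t_*:=\Theta(x)-C_1-C_2$. Since $\Theta\ge0$, we have $G_\Theta(x,h)=0$ for $h\ge\Theta(x)$. If $t_*\le0$, then $\psi=0$ satisfies \eqref{adm}. So assume $t_*>0$, and define
\[
\xi_k:=w(t_*-k,x-Z_k),\qquad\tau:=\inf\{k\in[0,t_*]:\ \xi_k\ge\lambda_0\},\qquad\psi(h):=\E\big[\xi_h\one_{h<\tau}\big].
\]
Here $\inf\emptyset=\infty$, and $\psi:=0$ beyond $t_*$. By the mild formulation and the Markov property, $\xi_k+\int_0^kf(\xi_j)\,dj$ is a bounded martingale on $[0,t_*]$. Optional stopping gives, for $0\le h\le t_*$,
\begin{equation}\label{stop}
\psi(h)=\int_h^{t_*}\E\big[f(\xi_k)\one_{k<\tau}\big]dk+\E\big[\xi_{\tau\wedge t_*}\one_{h<\tau}\big].
\end{equation}

\step{The growth term.} For $k<\tau$ we have $\xi_k<\lambda_0$. Since $F(0)=0$, Jensen's inequality gives
\[
\E\big[f(\xi_k)\one_{k<\tau}\big]\ge(1-\eps)\,\E\,F(\xi_k\one_{k<\tau})\ge(1-\eps)F(\psi(k)).
\]

\step{The immigration term.} Let $n$ be the number of jump times $k\in(h,t_*]$ with $k\le\tau$ and $\xi_k\ge1-\eps$. Any such time equals $\tau$. Hence $n\le1$ and $\xi_{\tau\wedge t_*}\one_{h<\tau}\ge(1-\eps)n$. By the compensation formula,
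\[
\E\,n=\int_h^{t_*}\E\Big[\one_{k\le\tau}\,J\big(\{z:\ w(t_*-k,x-Z_k-z)\ge1-\eps\}\big)\Big]dk.
\]
We bound the integrand from below on $\Omega$. On this event, for all $k\le t_*$,
\[
\Theta(x-Z_k)\ge\Theta(x)-\eps k-C_2\ge t_*-k+C_1.
\]
So $\xi_k<\lambda_0$ by Lemma \ref{arr}, and $\tau=\infty$. Moreover, if $\Theta(x)-\Theta(x-z)>(1+\eps)k+h_0$, then
\[
\Theta(x-Z_k-z)\le\Theta(x-z)+\eps k+C_2<t_*-k-C_1,
\]
and therefore $w(t_*-k,x-Z_k-z)\ge1-\eps$. It follows that
\[
\E\,n\ge(1-\eps)\int_h^{t_*}G_\Theta\big(x,(1+\eps)k+h_0\big)dk.
\]

\step{Conclusion.} Both $\psi(k)$ and $G_\Theta(x,(1+\eps)k+h_0)$ vanish for $k>t_*$. So \eqref{stop} yields
\[
\psi(h)\ge(1-\eps)^2\int_h^\infty\Big(F(\psi(k))+G_\Theta\big(x,(1+\eps)k+h_0\big)\Big)dk\qquad\text{for all }h\ge0.
\]
After the change of variable $h\mapsto(1+\eps)h+h_0$, this is \eqref{adm} with $a=(1-\eps)^2/(1+\eps)$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

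\begin{proof}[Proof of Theorem \ref{main}]
\step{The inner inclusions.} By Proposition \ref{lower} and Lemma \ref{compare},
\begin{equation}\label{inner}
c\,\Theta\le T_U+C
\end{equation}
for some $c>0$. For the set $\{0\}$, this and Lemma \ref{arr} show that $T(x)=o(|x|)$ implies $\sigma(x)=o(|x|)$. In that case Lemma \ref{compare} gives \eqref{inner} for every $c<1$. By Hypothesis \ref{hu}, $u(t_0)\ge\zeta_U$ for some $t_0$. Hence $u(t,x)\ge\lambda$ as soon as $t\ge t_0+\Theta(x)+C_\lambda$. This proves the first inclusions in (i) and (ii).

\step{Integrability of $T$.} By translation invariance, $\hat T(z):=\max\{T(z),T(-z)\}$ is a modulus of every admissible function. We must check that it is integrable at infinity.

Let $C_*$ be the constant of Proposition \ref{upper} for $a=2$ and $\lambda=\frac12$. Let $\delta$ correspond to $a=2$, $h_0=1$ and $\omega=\sigma+C_*+1$, which is allowed by Lemma \ref{integ}. Put $c:=\min\{\frac12,\delta,(R_{1/2}+1)^{-1}\}$. We show by induction on the integer $k\ge0$ that
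\begin{equation}\label{boot}
\min\{c\hat T,k\}\le\sigma+C_*.
\end{equation}
This is clear for $k=0$. Assume it for $k$, and let $V$ be admissible with $V(0)\le0$. The function $V_k:=\min\{cV_+,k+1\}$ is $\delta$-Lipschitz and belongs to $\A(2,1)$. It has modulus $\min\{c\hat T,k+1\}\le\omega$, and it is at most $1$ on the support of $\zeta$. Since $Q_{\sigma(x)}[\zeta](x)\ge\frac12$, Proposition \ref{upper} gives $V_k(x)\le\sigma(x)+C_*$. Taking the supremum over $V$, and using that $\sigma$ is even, we get \eqref{boot} for $k+1$. Therefore $\int_{|z|>1}\hat T\,dJ<\infty$.

\step{The outer inclusions.} Let $V$ be admissible with $V\le0$ on $U$. For $c\in(0,1)$ and $R\ge1$, put
\[
\tilde V:=c\,\big(V*\rho_R-R-R_0\big)_+.
\]
This function vanishes on $U+B_{R_0}$, belongs to $\A(1/c,1)$, and has modulus $\hat T$. Its Lipschitz constant is at most $c\min\{1,C\hat T^*(R)/R\}$. In general, Proposition \ref{upper} applies with $a=2$, $R=1$ and $c$ small. If $T(x)=o(|x|)$, it applies with any $c<1$, $a=1/c$ and $R$ large. In both cases, $x\in E_\lambda(t)$ implies $cV(x)\le t+C$, with $C$ independent of $V$. Taking the supremum over $V$ gives the second inclusions in (i) and (ii).
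\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $V$ be admissible for the second problem, and let $a<1$. As $V$ is $1$-Lipschitz, $G_V(x,h)$ involves only jumps with $|z|>h$. By Lemma \ref{class}(i), $\psi(x,h)\to0$ uniformly as $h\to\infty$. So $V\in\A(a,h_0)$ for the first problem, with $h_0$ independent of $V$. The first part of Lemma \ref{compare} gives $cT^2\le T^1+C$ for some $c$, hence $T^2(x)=o(|x|)$. Its second part then gives $cT^2_U\le T^1_U+C$ for every $c<1$. Apply Theorem \ref{main}(ii) to both problems.
\end{proof}

\section{Algebraic propagation: proof of Theorem \ref{shape}}\label{s3}

\subsection{Two criteria for a logarithmic Allee effect}

Under \eqref{log} we may take $F(v)=rv(1-\ln v)^{-\alpha}$ on $(0,1]$, continued by its tangent at $1$. Then
\[
\Phi(h)=\exp\big(1-(1+\kappa h)^{1/q}\big)\quad\text{for }h\ge0,\qquad\Phi^{-1}(v)\sim|\ln v|^q/\kappa\quad\text{as }v\to0.
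\]

\begin{lemma}\label{crit}
\begin{itemize}
\item[(i)] If $J(B_R(x))\ge v$ with $v\in(0,1]$, then $T(x)\le T^*(R)+2+\Phi^{-1}(v)$.
\item[(ii)] Let $V\le0$ on $U$ have a modulus that is $o(|z|)$. Suppose that
\begin{equation}\label{Gcrit}
\sup_xG_V(x,h)\le\exp\big(-(1-o(1))(\kappa h)^{1/q}\big)\qquad\text{as }h\to\infty.
\end{equation}
Then, for every $c\in(0,1)$, there is $C$ such that $cV\le T_U+C$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $V$ be admissible with $V(0)\le0$, so that $V\le T^*(R)$ on $B_R$. If $2\le h<V(x)-T^*(R)$, then
\[
v\le J(B_R(x))\le G_V(x,h)\le\psi(x,h-1)\le\Phi(h-2).
\]
Hence $h\le2+\Phi^{-1}(v)$.

(ii) Let $c<a<b<1$ and $\psi(h):=\Phi(bh)$. Then $-\psi'=bF(\psi)$, and $G_V=o(F(\psi))$ uniformly in $x$ by \eqref{Gcrit}. So $V\in\A(a,h_0)$ for large $h_0$, and Lemma \ref{compare} applies.
\end{proof}

We also need an elementary fact. A finite family $(z_i)$ \emph{positively spans} $\R^N$ if every $x$ can be written $\sum t_iz_i$ with $0\le t_i\le\Lambda|x|$, for a fixed $\Lambda$. A set lying in no half-space $\{z\cdot e\le0\}$ contains such a family.

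\begin{lemma}\label{geom}
Let $\omega\ge0$ be subadditive and locally bounded, let $z_1,\dots,z_n$ positively span $\R^N$, and let $p>0$. Suppose that, for each small $\delta>0$,
\[
\omega(Rz_i)\le\omega^*(\delta R)+C_\delta(1+R)^p\qquad\text{for all }i\text{ and all }R\ge0.
\]
Then $\omega(x)\le C(1+|x|)^p$.
\end{lemma}

\begin{proof}
Subadditivity gives $\omega^*(R)\le n\,\omega^*(\delta\Lambda R)+C'_\delta(1+R)^p$. Choose $\delta$ with $n(\delta\Lambda)^p\le\frac12$. Then $g(R):=\omega^*(R)/R^p$ satisfies $g(R)\le\frac12g(\delta\Lambda R)+C$ for $R\ge1$. So $g$ is bounded on $[1,\infty)$.
\end{proof}

By \eqref{ldp}, Hypothesis \ref{hm}(a) holds. Define
\[
\Delta(x):=\inf\Big\{\sum_{i=1}^nI(z_i)^q:\ n\ge1,\ \sum_{i=1}^nz_i=x\Big\},\qquad\Delta_U(x):=\inf_{y\in U}\Delta(x-y).
\]
The function $\Delta$ is subadditive and positively homogeneous of degree $p$. We have $I(z)\ge c|z|^\beta$, $p<1$, and $\{I<\infty\}$ contains a positively spanning family. Hence $c|x|^p\le\Delta(x)\le C|x|^p$, and $\Delta$ is continuous. By homogeneity, the $p$-convex hull of $\{I\le1\}$ lies between $\{\Delta<1\}$ and $\{\Delta\le1\}$. Thus $\mathcal K=\{\Delta\le1\}$.

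\subsection{The upper bound}

Take $V:=\Delta_U/\kappa$. It vanishes on $U$ and satisfies $V(x)-V(x-z)\le\Delta(z)/\kappa\le C|z|^p$. Therefore
\[
G_V(x,h)\le J\big((\kappa h)^{1/p}A\big),\qquad A:=\{\Delta\ge1\}.
\]
The set $A$ is closed and bounded away from $0$. On it $I\ge1$, because $\Delta\le I^q$. Since $\beta/p=1/q$, \eqref{ldp} gives \eqref{Gcrit}. By Lemma \ref{crit}(ii), for every $\eps>0$,
\begin{equation}\label{sh1}
T_U\ge(1-\eps)\Delta_U/\kappa-C_\eps.
\end{equation}

\subsection{The lower bound}

Let $z\ne0$ with $I(z)<\infty$, and let $0<\delta<|z|$. By \eqref{ldp}, $J(B_{\delta R}(Rz))\ge\exp(-(I(z)+o(1))R^\beta)$. Lemma \ref{crit}(i) then gives
\begin{equation}\label{jump}
T(Rz)\le T^*(\delta R)+\big(I(z)^q/\kappa+o(1)\big)R^p\qquad\text{as }R\to\infty.
\end{equation}
By Lemma \ref{geom}, $T(x)\le C(1+|x|)^p$. In particular $T(x)=o(|x|)$.

Insert this bound in \eqref{jump} and let $\delta\to0$. We get $\limsup_RR^{-p}T(Rz)\le I(z)^q/\kappa$. By subadditivity, $\limsup_RR^{-p}T(Rx)\le\Delta(x)/\kappa$ for every $x$. This is uniform on the unit sphere, because
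\[
R^{-p}|T(Rx)-T(Ry)|\le C(R^{-1}+|x-y|)^p.
\]
Since $T_U(x)\le\inf_{y\in U}T(x-y)$, we conclude that
\begin{equation}\label{sh2}
T_U\le(1+\eps)\Delta_U/\kappa+C_\eps.
\end{equation}
Finally, $\{\Delta_U<t\}\subset U+t^{1/p}\mathcal K\subset\{\Delta_U\le t\}$. Theorem \ref{shape} now follows from \eqref{sh1}, \eqref{sh2} and Theorem \ref{main}(ii).\qed

\section{Exponential propagation: proof of Theorem \ref{expo}}\label{s4}

Covering by balls of radius $r_0$ gives $J(\{|z|\ge R\})\le R^{-2s+o(1)}$, so Hypothesis \ref{hm}(b) holds. By Theorem \ref{main}(ii), it suffices to prove that
\begin{equation}\label{Tlog}
\kappa T(x)\sim(\Gamma\ln|x|)^q\qquad\text{as }|x|\to\infty.
\end{equation}
The constant $\Gamma$ enters through the identity
\begin{equation}\label{holder}
\max_{0\le\mu\le1}\Big(N\mu+\Gamma(1-\mu^q)^{1/q}\Big)=N+2s.
\end{equation}
For $\alpha>0$, this is H\"older's inequality with the exponents $q$ and $(\alpha+1)/\alpha$, together with its equality case. For $\alpha=0$ it is immediate. In both cases the maximum is attained at some $\mu<1$.

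\subsection{The upper bound}

Take $V(x):=(\Gamma\ln_+|x|)^q/\kappa$, which has modulus $C|z|^{1/2}$. We check \eqref{Gcrit}. If $V(x)\le h$, then $G_V(x,h)=0$. Otherwise $R:=|x|$ tends to infinity with $h$, and we define $\mu\in[0,1)$ by
\[
(\kappa h)^{1/q}=\Gamma(1-\mu^q)^{1/q}\ln R.
\]
Then $V(y)<V(x)-h$ implies $|y|<R^\mu$. Hence $G_V(x,h)\le J(B_{R^\mu}(x))$.

\step{Case 1: $R^\mu\le R/2$.} Covering gives $G_V(x,h)\le R^{-(N+2s-N\mu)+o(1)}$, uniformly in $\mu$. By \eqref{holder}, $(N+2s-N\mu)\ln R\ge(\kappa h)^{1/q}$. Since $N+2s-N\mu\ge2s$, the error term is negligible, and \eqref{Gcrit} holds.

\step{Case 2: $R^\mu>R/2$.} The mean value theorem gives $h\le C(\ln R)^\alpha(R-R^\mu)/R$. So $(\kappa h)^{1/q}=o(\ln R)$ and $R-R^\mu\ge R^{1-o(1)}$. Then
\[
G_V(x,h)\le J(\{|z|\ge R-R^\mu\})\le R^{-2s+o(1)},
\]
and \eqref{Gcrit} holds again.

\smallskip
Lemma \ref{crit}(ii) yields $\kappa T(x)\ge(1-o(1))(\Gamma\ln|x|)^q$.

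\subsection{The lower bound}

Fix $\mu\in(0,1)$, and let $R^\mu\le|x|\le R$ with $R$ large. The ball $B_{R^\mu}(x)$ contains at least $cR^{N\mu}$ disjoint balls of radius $r_0$ whose centres have norm between $R^\mu$ and $2R$. Thus $J(B_{R^\mu}(x))\ge R^{-(N+2s-N\mu)-o(1)}$, uniformly in $x$. By Lemma \ref{crit}(i),
\[
\kappa T^*(R)\le\kappa T^*(R^\mu)+(1+o(1))\big((N+2s-N\mu)\ln R\big)^q.
\]
In terms of $g(y):=\kappa T^*(e^y)/y^q$, this reads
\[
g(y)\le\mu^qg(\mu y)+(N+2s-N\mu)^q+o(1).
\]
So $g$ is bounded at infinity, and
\[
\limsup_{y\to\infty}g(y)\le\inf_{0<\mu<1}\frac{(N+2s-N\mu)^q}{1-\mu^q}=\Gamma^q,
\]
by \eqref{holder}. This proves \eqref{Tlog} and Theorem \ref{expo}.\qed

\appendix
\section{Technical proofs}\label{app}

\subsection{Spreading at a positive speed}\label{app1}

\begin{proof}[Proof of Lemma \ref{ball}]
(i) The spatially constant solution $Q_t[\lambda]$ exceeds $\lambda'$ at some time $t_1$. By Gronwall's lemma,
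\[
0\le Q_{t_1}[\lambda]-Q_{t_1}[\lambda\one_{B_A}](0)\le e^{Lt_1}\P(|Z_{t_1}|>A),
\]
which tends to $0$ as $A\to\infty$.

(ii) Take $t_1$ and $A$ from (i) for the pair $(\lambda/4,\lambda)$. There is $t_2$ such that
\[
\P(Z_t\cdot e>A+2)\ge\tfrac13\qquad\text{for all }t\ge t_2\text{ and }|e|=1.
\]
If $J$ has a second moment, this follows from the central limit theorem. If $J$ is symmetric, write $Z=Z^0+Z^1$ with independent terms, where $Z^0$ has bounded jumps and a non-degenerate covariance. The central limit theorem for $Z^0$ gives $\P(|Z_t\cdot e|\le A+2)\to0$ uniformly in $e$, and symmetry concludes.

Put $t_\lambda:=t_1+t_2$, and choose $A'$ with $\P(|Z_t|>A')\le\frac1{12}$ for $t\le2t_\lambda$. Let $x=|x|e$ with $|x|\le R+A+1$. If $Z_t\cdot e>A+2$ and $|Z_t|\le A'$, then
\[
|x-Z_t|^2\le(|x|-A-2)^2+A'^2\le(R-1)^2+A'^2\le R^2,
\]
provided $R\ge R_\lambda$ with $R_\lambda$ large. Hence $P_t\one_{B_R}\ge\frac14$ on $B_{R+A+1}$ for $t\in[t_2,2t_\lambda]$. By (i), $Q_t[\lambda\one_{B_R}]\ge\lambda\one_{B_{R+1}}$ for $t\in[t_\lambda,2t_\lambda]$ and $R\ge R_\lambda$. Any $t\ge t_\lambda$ is a sum of $\lfloor t/t_\lambda\rfloor$ such times, and we iterate.
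\end{proof}

\subsection{Integrability of the passage time}\label{app2}

Under Hypothesis \ref{hm}(a), Lemma \ref{integ} follows from $\sigma(z)\le C(1+|z|)$. So we assume that (a) fails. Then $J$ is symmetric, by Hypothesis \ref{hJ}. In this subsection $w(t):=Q_t[\zeta]$, so $\Theta$ is even and $\sigma\le\Theta+C$. We first estimate the time needed by a small seed to grow.

\begin{lemma}\label{seed}
Assume that $\int_{|z|>1}|z|^\gamma J(dz)<\infty$ with $\gamma\in(0,1]$, and that $f(v)\ge c_0v^{1+\mu}$ on $[0,\frac12]$ with $c_0,\mu>0$. There is $C$ with the following property. Suppose that $w(t_0,\cdot)\ge m$ on $B_\ell(x)$, where $0<m<\frac12$ and $\ell\ge1$, and that
\[
H\ge Cm_1^{-2\mu},\qquad m_1:=m\min\{1,\ell^NH^{-N/\gamma}\}.
\]
Then $\sigma(x)\le t_0+H+C$.
\end{lemma}

\begin{proof}
Let $v_0:=m\rho((\cdot-x)/\ell)/\rho(0)$, so that $v_0\le w(t_0)$. The symbol $\Psi(\xi)=\int(1-\cos\xi\cdot z)J(dz)$ is at most $C|\xi|^\gamma$ for $|\xi|\le1$. Since $\hat\rho\ge0$, Fourier inversion shows that $P_tv_0$ is maximal at $x$, and that
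\[
P_tv_0(x)=\frac{m}{(2\pi)^N\rho(0)}\int\hat\rho(\xi)e^{-t\Psi(\xi/\ell)}d\xi.
\]
Restrict the integral to $|\xi|\le\min\{1,\ell H^{-1/\gamma}\}$. This gives $P_tv_0(x)\ge2m_2$ for $t\le H$, where $m_2:=c\,m_1$ for a fixed $c>0$.

Put $g:=c_0m_2^\mu$, and extend $f$ by $0$ to negative values. Then $f(v)\ge g(v-m_2)$ for all $v\le\frac12$. So
\[
\underline w(t):=m_2+e^{gt}(P_tv_0-m_2)
\]
is a sub-solution as long as its maximum $\underline w(t,x)$ does not exceed $\frac12$. For $t\le H$ this maximum is at least $m_2e^{gt}$. It therefore reaches $\frac12$ by time $H$ if $gH\ge\ln(1/m_2)$, which holds when $C$ is large. By comparison, $\Theta(x)\le t_0+H$.
\end{proof}

Decompose $Z=Z^0+Z^1$, where $Z^1$ is the sum of the jumps larger than $R_1$. Recall that $w\ge\frac12$ on $B_{R'}$ at time $\sigma^*(R')$, and that $Q_t\ge P_t$. Considering paths with exactly one large jump, we find the following. If $B_\ell(x)\subset\{|z|>R_1\}$ and $y\in B_\ell(x)$, then for all $\ell',t>0$,
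\begin{equation}\label{onejump}
w\big(\sigma^*(2\ell+\ell')+t,\,y\big)\ge\tfrac12\,tJ(B_\ell(x))\,e^{-tJ(\{|z|>R_1\})}\,\P(|Z^0_t|\le\ell').
\end{equation}

\begin{proof}[Proof of Lemma \ref{integ}]
\step{Case (b).} Here $\gamma<1$, and Lemma \ref{seed} applies with every $\mu>0$. Take $\mu$ with $4\mu(N+1)<\gamma$. Call $x$ \emph{good} if $J(B_1(x))\ge|x|^{-N-2}$.

For a good point of large norm, use \eqref{onejump} with $R_1=\ell=t=1$ and a fixed large $\ell'$. At a time independent of $x$, we get $w\ge c|x|^{-N-2}$ on $B_1(x)$. Apply Lemma \ref{seed} with $H=|x|^\gamma$, so that $m_1=c|x|^{-2N-2}$. This gives $\sigma(x)\le C|x|^\gamma$, which is integrable at infinity.

The other points of the shell $\{R\le|x|\le2R\}$ are covered by at most $CR^N$ unit balls centred at such points. They have $J$-measure at most $CR^{-2}$, and $\sigma\le CR$ on them. Summing over dyadic $R$ completes this case.

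\step{Case (c).} As (a) fails, $2s\le1$. By the doubling property, $f(v)\ge c_0v^{1+\mu}$ on $[0,\frac12]$ for some $c_0,\mu>0$. Choose $\gamma\in(0,2s)$ with $2\mu(2s-\gamma)<\gamma$. Then $J$ has a moment of order $\gamma$ at infinity.

Fix a small $\delta>0$ and let $R$ be large. Apply \eqref{onejump} with
\[
x=Rz_i,\qquad\ell=\ell'=\delta R,\qquad R_1=R|z_i|/2,\qquad t=R^\gamma.
\]
We have $tJ(\{|z|>R_1\})\to0$ and $\E|Z^0_t|^2\le CR^{\gamma+2-2s}=o(R^2)$. Hence $w\ge c_\delta R^{\gamma-2s}$ on $B_{\delta R}(Rz_i)$ at time $\sigma^*(3\delta R)+R^\gamma$. Lemma \ref{seed} with $H=R^\gamma$ gives
\[
\sigma(\pm Rz_i)\le\sigma^*(3\delta R)+C_\delta(1+R)^\gamma.
\]
After increasing $C_\delta$, this holds for all $R\ge0$. By Lemma \ref{geom}, $\sigma(x)\le C(1+|x|)^\gamma$, which is integrable at infinity.
\end{proof}

\end{document}
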